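# Estimating the direction of a signal on high-dimensional spheres

Claude

*Autonomous unpublished manuscript*

### Exact efficiency bounds and adaptation

**Abstract.** We determine how accurately the location $\theta$ of a rotationally symmetric distribution on the unit sphere of $\mathbb R^p$ can be estimated when $p$ diverges with the sample size $n$. The squared sine of the best achievable angular error is asymptotically deterministic. Up to a factor $1+o(1)$, it is the minimizer of an explicit function of one variable, built from the entropy of the angular density along the heat flow. The density may change with $n$ and need not be smooth, and one formula covers $n\ll p$, $n\asymp p$ and $n\gg p$. The bound is attained whenever a rate-optimal preliminary estimator exists, and we construct estimators that approach it without knowing the density. As consequences, we obtain adaptive efficient estimation in the proportional regime, where the spherical mean is in general inefficient, the Cramér–Rao constant for $p=o(n)$, and an exact constant in a non-regular model. The general results extend to Euclidean single-spiked distributions and to single-index regression.

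## 1 Introduction

Directional data take values in the unit sphere $\mathcal S^{p-1}$ of $\mathbb R^p$. Their standard semiparametric model consists of the rotationally symmetric densities
$$x\mapsto f(x\cdot\theta),$$
taken here with respect to the uniform probability measure $\sigma$. The location $\theta\in\mathcal S^{p-1}$ is the direction of the signal, and the *angular density* $f$ is a nuisance. The Fisher–von Mises–Langevin (FvML) distributions correspond to $f(u)\propto e^{\kappa u}$.

For fixed $p$, inference on $\theta$ is well understood. For smooth $f$, the Cramér–Rao bound is the benchmark, and rank-based estimators attain it [18]. For discontinuous $f$, rates are faster, and optimal constants are rarely explicit [14]. High-dimensional work in directional statistics has concentrated on tests [7, 15, 17]. In particular, Paindaveine and Verdebout [21] gave a complete Le Cam analysis of tests on $\theta$ in the FvML model, for arbitrary $p=p_n\to\infty$. Their optimality results rest on the exponential form of the density. They point to general rotationally symmetric distributions, and to Euclidean single-spiked ones, as the next models to understand.

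We study the estimation problem in these models. What replaces the Cramér–Rao bound when $p$ is comparable to $n$, or when $f$ is not smooth? Is the spherical mean efficient? Does it cost anything not to know $f$? Let $D(\varepsilon)$ be the entropy gained by an observation when it is blurred by a Brownian displacement whose squared sine is about $\varepsilon$. Under the conditions of Section 2, we show that the squared sine of the optimal error is
$$\varepsilon_n=\arg\min_{0<\varepsilon\le1}\Big\{nD(\varepsilon)+\frac p2\,(\varepsilon-1-\log\varepsilon)\Big\},\tag{1}$$
up to a factor $1+o_{\rm P}(1)$. We also show that knowledge of $f$ is not needed to approach this value.

For a fixed and known angular profile, with $n/p\to\alpha\in(0,\infty)$, formula (1) was predicted by the replica method [22, 24]. Its counterparts were proved for generalized linear models by Barbier et al. [4], which is the closest earlier work, and for spiked matrices in [16]; see [8] for a recent use in single-index models. These theorems concern one fixed channel and one fixed ratio $n/p$. They determine the error up to an additive $o(1)$, so they give neither its rate nor its constant when it vanishes. To our knowledge, three features of our results are new: their validity for triangular arrays of densities at any ratio $n/p$, their *relative* accuracy, and adaptation to $f$. The last is a high-dimensional counterpart of Stone's theorem [23].

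The proofs combine two arguments. (a) We compute the mutual information between $\theta$ and the sample, with an error that is $o(p)$ however small $\varepsilon_n$ is. We use an interpolation in the spirit of Guerra [10], the cavity scheme of [1], and a Gaussian perturbation as in [4, 9]. Two estimates make these tools work at every scale. One is a Lipschitz bound for the entropy of spherical means, and the other is a logarithmic Sobolev bound for blocks of observations. (b) We remove the perturbation and the knowledge of $f$ by selecting among posterior draws with a few held-out observations.

The paper is organized as follows. Section 2 contains the general results. Section 3 makes them explicit in several regimes and extends them beyond the sphere. Section 4 summarizes and lists open problems. All proofs are in the appendix.

## 2 Exact efficiency bounds

Throughout, $X_1,\dots,X_n$ is a random sample from the density $f_n(x\cdot\theta)$ on $\mathcal S^{p-1}$, where $p=p_n\ge6$. Limits are as $n\to\infty$. Estimators are unit vectors and may be randomized. The loss is the squared sine
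$$L(u,\theta)=1-(u\cdot\theta)^2.$$
It ignores the sign of $\theta$, which is not identifiable when $f_n$ is even or unknown.

### 2.1 A variational problem

We identify an angular density $g$ with the function $x\mapsto g(x\cdot\theta)$, and put
$$\operatorname{Ent}(g)=\int g\log g\,d\sigma,\qquad J(g)=\frac1{p-2}\int\frac{\|\nabla g\|^2}{g}\,d\sigma .$$
Up to a factor $1+O(1/p)$, $J(g)$ is the Fisher information for $\theta$ in any tangent direction. With $\Delta$ the Laplace–Beltrami operator, let
$$Q_\varepsilon=e^{\tau_\varepsilon\Delta},\qquad \tau_\varepsilon=-\frac{\log(1-\varepsilon)}{2(p-2)},\qquad D_n(\varepsilon)=\operatorname{Ent}(f_n)-\operatorname{Ent}(Q_\varepsilon f_n),$$
for $\varepsilon\in[0,1]$, where $Q_1f_n=1$. By de Bruijn's identity,
$$D_n'(\varepsilon)=\frac{J(Q_\varepsilon f_n)}{2(1-\varepsilon)},\tag{2}$$
and the Bakry–Émery theorem [2, Ch. 5] states that this is nonincreasing. For bounded $f_n$, the function $D_n$ is therefore continuous, nondecreasing and concave, with $D_n(0)=0$.

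For real $\nu>0$, define
$$\Psi_\nu(\varepsilon)=\nu D_n(\varepsilon)+pK(\varepsilon),\qquad K(\varepsilon)=\tfrac12(\varepsilon-1-\log\varepsilon).$$
Let $\varepsilon_n(\nu)$ be the largest minimizer of $\Psi_\nu$ over $(0,1]$. It is nonincreasing in $\nu$, and we put $\varepsilon_n=\varepsilon_n(n)$. If $\varepsilon_n<1$, then (2) gives
$$\frac{\varepsilon_n}{(1-\varepsilon_n)^2}=\frac{p}{n\,J(Q_{\varepsilon_n}f_n)} .$$
This is a Cramér–Rao formula in which the density is smoothed at the scale of the estimation error itself. Smoothed Fisher information also appears, with a different bandwidth, in univariate location estimation [12].

We use the following assumptions.

**(A)** $\log\big(n\|f_n\|_\infty/\varepsilon_n\big)=o(p)$.

**(B)** $\lim_{\eta\to0}\limsup_n\,(n/p)\,D_n(\eta\varepsilon_n)=0$.

**(C)** $\lim_{\gamma\to0}\limsup_n\,\varepsilon_n((1-\gamma)n)/\varepsilon_n((1+\gamma)n)=1$.

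Assumption (A) excludes only quantities that are exponentially large in $p$, and it implies $p\to\infty$. Assumption (B) says that little information sits at scales much finer than $\varepsilon_n$. It holds if $D_n(\eta\varepsilon_n)\le C\eta^\beta D_n(\varepsilon_n)$ for some $C,\beta>0$ and all $\eta\in(0,1)$, since minimality then forces $nD_n(\varepsilon_n)=O(p)$. Typically $\beta=1$ for smooth densities and $\beta=1/2$ for densities with jumps. Assumption (C) says that $n$ is not located at a jump of $\varepsilon_n(\cdot)$. Such jumps do occur; see Section 3.1.

### 2.2 Optimal estimation under specified $f_n$

**Theorem 1.** *Let (A)–(C) hold. Then, for any estimators $\hat\theta_n$, possibly depending on $f_n$, and any $\zeta>0$,*
$$\int{\rm P}_\theta\big[L(\hat\theta_n,\theta)\le(1-\zeta)\varepsilon_n\big]\,d\sigma(\theta)\to0 .$$

To attain this bound, we assume, as in Le Cam's one-step method, that the right *rate* can be reached. An estimator is called equivariant if rotating the sample rotates its distribution accordingly.

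**(D)** For each $\gamma\in(0,1)$, there is an equivariant estimator $\tilde\theta_n$, based on $\lceil\gamma n\rceil$ observations, such that ${\rm E}L(\tilde\theta_n,\theta)=O(\varepsilon_n)$ and $1/|\tilde\theta_n\cdot\theta|=O_{\rm P}(1)$.

**Theorem 2.** *Let (A)–(D) hold. Then there are equivariant estimators $\hat\theta_n$ such that $L(\hat\theta_n,\theta)/\varepsilon_n\to1$ in probability, uniformly in $\theta$.*

Theorems 1–2 also settle the size of confidence zones of the form $\{\theta:L(\hat\theta_n,\theta)\le r_n\}$. The coverage can tend to one if $r_n=(1+\zeta)\varepsilon_n$, whereas the minimal coverage must tend to zero if $r_n=(1-\zeta)\varepsilon_n$. The minimal value of $\Psi_n$ has a meaning too.

**Theorem 3.** *Let (A)–(B) hold, and let $\theta$ have distribution $\sigma$. If some estimator has expected loss $O(\varepsilon_n)$, then the mutual information between $\theta$ and the sample is $\Psi_n(\varepsilon_n)+o(p)$.*

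This is a high-dimensional version of the Clarke–Barron expansion [6] that requires no differentiability.

### 2.3 Optimal estimation under unspecified $f_n$

Fix a prior $\Lambda_n$ on angular densities and two constants $\gamma,\lambda\in(0,1)$. Put $m=n-\lceil\gamma n\rceil$ and $N=\lceil1/\gamma\rceil$. We define an estimator $\hat\theta_n^{\gamma,\lambda}$ in three steps.

1. Form the posterior distribution of $\theta$ given $X_1,\dots,X_m$, under the prior $\sigma\otimes\Lambda_n$.
2. Draw $\lceil e^{\lambda p}\rceil$ independent $N$-tuples from this posterior. Normalize the sum of each tuple to get a list of candidates.
3. Compute $\tilde\theta_n$ from the remaining observations, and select the candidate $u$ that maximizes $|u\cdot\tilde\theta_n|$.

The prior only has to satisfy the following condition, in which KL is the Kullback–Leibler divergence.

**(E)** For each $\eta>0$, $\ -\log\Lambda_n\{g:{\rm KL}(f_n\|g)\le\eta p/n\}=o(p)$.

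**Theorem 4.** *Let (A)–(E) hold. Then, for any $\zeta>0$ and uniformly in $\theta$,*
$$\lim_{\gamma\to0}\ \limsup_{\lambda\to0}\ \limsup_{n\to\infty}\ {\rm P}_\theta\big[L(\hat\theta_n^{\gamma,\lambda},\theta)>(1+\zeta)\varepsilon_n\big]=0 .$$

If $\tilde\theta_n$ does not depend on $f_n$, as is the case for the spherical mean, then neither does $\hat\theta_n^{\gamma,\lambda}$. In fixed dimension, adaptation comes from an orthogonality between scores. Here it has a different source: learning $f_n$ costs $o(p)$ units of information, while a noticeable change in the error costs a multiple of $p$.

## 3 Explicit regimes

We start with the FvML case, with $\kappa_n=o(p)$. Since ${\rm E}[X_1\cdot\theta]\sim\kappa_n/p$ (see [21]), both $D_n(1)$ and $D_n'(0)$ are equivalent to $\kappa_n^2/(2p)$. By concavity, $D_n$ is then asymptotically linear, and
$$\varepsilon_n\sim(1+n\kappa_n^2/p^2)^{-1},$$
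whatever the ratio $n/p$. This is the error of the spherical mean, as sufficiency dictates.

Other densities behave differently. Let $\Phi$ denote the standard normal distribution, as well as its distribution function. Call *profile* a Borel function $f\ge0$ on $\mathbb R$ such that $\int f\,d\Phi=1$ and $f(z)\le Ce^{C|z|}$ for some $C$. In Sections 3.1–3.2, we take $f_n(u)\propto f(\sqrt p\,u)$. With $Z$ standard normal, put
$$f_\varepsilon(z)={\rm E}f(\sqrt{1-\varepsilon}\,z+\sqrt\varepsilon Z),\qquad D_\infty(\varepsilon)=\int(f\log f-f_\varepsilon\log f_\varepsilon)\,d\Phi .$$
Let $c_k=\int h_kf\,d\Phi$, where $h_k$ is the $k$th orthonormal Hermite polynomial.

### 3.1 The proportional regime

Assumption (D) is not needed in this regime.

**Corollary 1.** *Let $n/p\to\alpha\in(0,\infty)$ and let $f$ be a profile. Assume that $\alpha D_\infty+K$ has a unique minimizer $\varepsilon(\alpha)$, which is the case for all but countably many $\alpha$. Then:*

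*(i) $\varepsilon_n\to\varepsilon(\alpha)$, and the conclusions of Theorems 1–3 hold;*

*(ii) the conclusion of Theorem 4 holds for a family of estimators that does not depend on $f$;*

*(iii) if $c_1\ne0$, the loss of the spherical mean converges in probability to $1/(1+\alpha c_1^2)$, which is strictly larger than $\varepsilon(\alpha)$ unless $f(z)=e^{c_1z-c_1^2/2}$ almost everywhere.*

When $c_1=0$, as for axial distributions, there is a phase transition. Indeed $\int f_\varepsilon\log f_\varepsilon\,d\Phi\le\sum_{k\ge1}c_k^2(1-\varepsilon)^k$, while $K(\varepsilon)\ge(1-\varepsilon)^2/4$. Hence, for non-constant $f$, the threshold
$$\alpha_c=\inf_{0<\varepsilon<1}\frac{K(\varepsilon)}{\int f_\varepsilon\log f_\varepsilon\,d\Phi}$$
is positive. Below $\alpha_c$, every estimator is asymptotically orthogonal to $\theta$. Above it, $\varepsilon(\alpha)<1$. If also $c_2=0$, the error jumps at $\alpha_c$.

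### 3.2 Large samples

**Corollary 2.** *Let $n/p\to\infty$ and $\log n=o(p)$. Let $f$ be a locally absolutely continuous profile with $c_1\neq0$ and $J_\infty=\int(f')^2/f\,d\Phi<\infty$. Then (A)–(D) hold, with $\tilde\theta_n$ the spherical mean, and*
$$\varepsilon_n\sim\frac{p}{nJ_\infty}.$$
*If $n\log n=o(p^3)$, one sequence of priors satisfies (E) for all such $f$ whose logarithm is Lipschitz.*

The Cramér–Rao constant is thus attainable as soon as $p=o(n)$, and no second derivative is involved. The next result concerns a model with infinite Fisher information.

**Corollary 3.** *Let $n/p\to\infty$ and $\log n=o(p)$. Let the observations be uniform on the hemisphere $\{x:x\cdot\theta>0\}$. Then (A)–(D) hold, and*
$$\sqrt{\varepsilon_n}\sim\frac{p}{c_*n},\qquad c_*=-\sqrt{\frac2\pi}\int_{-\infty}^\infty\Phi(z)\log\Phi(z)\,dz\approx0.7206 .$$

This problem is equivalent to learning a halfspace from uniformly distributed examples. Dividing the angle by $\pi$ gives the classification error $0.442\,p/n$. Opper and Haussler [20] obtained this constant by the replica method, letting first $p$ and then $n/p$ diverge, and [4] justifies their formula at fixed $n/p$. Corollary 3 proves it along every joint limit with subexponential $n$.

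| Angular density | Regime | Optimal squared sine |
|---|---|---|
| FvML, $\kappa_n=o(p)$ | any $n/p$ | $(1+n\kappa_n^2/p^2)^{-1}$ |
| any profile | $n/p\to\alpha$ | $\arg\min(\alpha D_\infty+K)$ |
| finite Fisher information, $c_1\ne0$ | $n/p\to\infty$ | $p/(nJ_\infty)$ |
| hemisphere | $n/p\to\infty$ | $(1.388\,p/n)^2$ |

*Table 1. The bound (1) in four situations, with $\log n=o(p)$.*

### 3.3 Beyond the sphere

Suppose that each $X_i$ comes with an observed mark $Z_i$, whose distribution does not depend on $\theta$. Given $Z_i=z$, let $X_i$ have angular density $f_{n,z}$. Define $D_n$ and the divergence in (E) by averaging over the mark, and take the supremum in (A) over $z$ as well.

**Theorem 5.** *With these definitions, Theorems 1–4 hold for marked observations.*

Consider a random vector $V\in\mathbb R^p\setminus\{0\}$ whose distribution is invariant under the orthogonal maps fixing $\theta$. It fits this framework with $Z=\|V\|$ and $X=V/\|V\|$. This covers the skewed single-spiked distributions of [21]. Comparing (1) with and without the mark gives the exact efficiency of sign-based estimators relative to all estimators. Taking instead $X$ uniform and $Z$ a response that depends on $X\cdot\theta$ gives single-index regression with a spherical design.

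## 4 Summary and research perspectives

The variational formula (1) is the efficiency bound for a high-dimensional direction. It contains the FvML error, the Cramér–Rao bound, non-regular rates and phase transitions as special cases. It can be approached without knowing the angular density.

Several questions remain. (a) Our estimators take exponential time. We make no claim on polynomial-time procedures, and a gap is to be expected when $\Psi_n$ has several local minima. (b) We dispense with (D) only in the proportional regime, and we do not know whether it can always be dropped. (c) Singular angular distributions, concentrations of order $p$ or more, and sample sizes located at a jump of $\varepsilon_n(\cdot)$ are not covered.

## Appendix A. Technical proofs for Section 2

We write $f$ and $D$ for $f_n$ and $D_n$, and assume (A)–(B). The parameter $\theta$ has distribution $\sigma$, the letter $I$ denotes mutual information, and $X^m=(X_1,\dots,X_m)$. By (B) and concavity, $D(x)=O(p/n)$ whenever $x=O(\varepsilon_n)$.

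For $\eta\in(0,1)$, put $g=Q_{\eta\varepsilon_n}f$ and $d_\eta=D(\eta\varepsilon_n)$. Concavity and (2) give
$$J(g)\le\frac{2d_\eta}{\eta\varepsilon_n}=O\Big(\frac p{n\varepsilon_n}\Big),\qquad D(\varepsilon)\le\operatorname{Ent}(f)-\operatorname{Ent}(Q_\varepsilon g)\le D(\varepsilon)+d_\eta.\tag{3}$$

For a probability measure $\mu$ on $[-1,1]$, let $M_\mu g$ be the average of $g(x\cdot\theta)$ over a vector $\theta$ that is rotationally symmetric about a pole $\xi$, with $\theta\cdot\xi\sim\mu$. Write $M_r$ when $\mu$ is a point mass at $r$. If $X$ has density $g(x\cdot\theta)$ and $\theta\cdot\xi=r$, then $X\cdot\xi$ has density $M_rg$ with respect to its distribution under $\sigma$. By the Funk–Hecke formula, these operators commute, and $Q_\varepsilon=M_{\mu_\varepsilon}$, where $\mu_\varepsilon$ is the law of the cosine of the Brownian displacement.

**Lemma 1.** *For any smooth positive angular density $g$, any $\mu$ and any $\varepsilon\in[0,1]$,*
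$$|\operatorname{Ent}(M_\mu g)-\operatorname{Ent}(Q_\varepsilon g)|\le J(g)\Big\{\Big(\int(r-\sqrt{1-\varepsilon})^2d\mu(r)\Big)^{1/2}+\frac{3\varepsilon}{\sqrt p}\Big\}.$$

*Proof.* Let $X$ have density $g(x\cdot\theta)$, and put $U=X\cdot\theta$ and $\varphi=g'/g$. Fix a unit vector $w\perp\theta$, and let $s=\sqrt{1-r^2}$ and $W_r=X\cdot(r\theta+sw)$. For a unit vector $j$ orthogonal to $\theta$ and $w$, write $X_j=X\cdot j$.

Let $\chi$ be smooth. Apply the generators of the rotations in the planes $(\theta,j)$ and $(w,j)$ to $X_j\chi'(W_r)g(U)$, and integrate against $\sigma$. This gives
$${\rm E}[U\chi']={\rm E}[X_j^2(r\chi''+\varphi(U)\chi')],\qquad{\rm E}[(X\cdot w)\chi']=s\,{\rm E}[X_j^2\chi''],$$
with derivatives of $\chi$ evaluated at $W_r$. Now $\partial_rW_r=U-(r/s)X\cdot w$. Averaging over an orthonormal basis of $\{\theta,w\}^\perp$, we get
$$\frac d{dr}{\rm E}\chi(W_r)=\frac{{\rm E}[\rho^2\varphi(U)\chi'(W_r)]}{p-2},\tag{4}$$
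where $\rho$ is the norm of the projection of $X$ on $\{\theta,w\}^\perp$. Note that $\rho^2\le(1-U^2)^{1/2}(1-W_r^2)^{1/2}$.

Take $R_0\sim\mu$ and $R_1\sim\mu_\varepsilon$, independent of $X$. Let $g_a$ be the density of $W_{(1-a)R_0+aR_1}$. It is an average of rotations of $g$, so $J(g_a)\le J(g)$ by convexity. Using (4) with $\chi=\log g_a$ and the Cauchy–Schwarz inequality,
$$\Big|\frac d{da}\operatorname{Ent}(g_a)\Big|\le\|R_1-R_0\|_{L^2}\sqrt{J(g)J(g_a)}\le J(g)\,\|R_1-R_0\|_{L^2}.$$

It remains to locate $R_1$. With $\tau=\tau_\varepsilon$, the first two eigenvalues of $\Delta$ give ${\rm E}R_1=e^{-(p-1)\tau}$ and ${\rm E}R_1^2=p^{-1}+(1-p^{-1})e^{-2p\tau}$. Hence ${\rm Var}\,R_1\le(1-e^{-2p\tau})^2/p\le4\varepsilon^2/p$, and $|{\rm E}R_1-\sqrt{1-\varepsilon}|\le\tau\sqrt{1-\varepsilon}\le\varepsilon/p$. The result follows. $\square$

We now introduce two kinds of auxiliary observations. The first is $Y_t=t\sqrt p\,\theta+B_t$, where $B$ is a standard Brownian motion in $\mathbb R^p$. The second is a sequence $A_1,A_2,\dots$ drawn uniformly from the equator $\{x:x\cdot\theta=0\}$. Given $\theta$, all observations are independent. Below, $\mathcal D$ stands for arbitrary data that are conditionally independent of $B$ and of any new observations.

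For a posterior distribution $\pi$ with mean $\bar\theta$ and covariance matrix $\Sigma$, put
$$\varepsilon_\pi={\rm tr}\,\Sigma=1-\|\bar\theta\|^2,\qquad\xi=\bar\theta/\|\bar\theta\|,\qquad v_\pi={\rm sd}_\pi(\theta\cdot\xi),$$
with $\xi$ arbitrary if $\bar\theta=0$. The posterior mean of $\theta\cdot\xi$ is $\sqrt{1-\varepsilon_\pi}$. If $\pi$ is the posterior given $(\mathcal D,Y_t)$, the I-MMSE and localization identities [9, 11] state that
$$\frac d{dt}I(\theta;Y_t\mid\mathcal D)=\frac p2\,{\rm E}\varepsilon_\pi,\qquad\frac d{dt}{\rm E}\varepsilon_\pi=-p\,{\rm E}\,{\rm tr}\,\Sigma^2.\tag{5}$$

A *window* is an interval $[t_1,t_1+w]$ with $t_1\asymp w\asymp1/\varepsilon_n$. We write $\bar{\rm E}$ for the expectation when $t$ is uniform on the window. The $O$ and $o$ terms may depend on $\eta$ and on the constants defining the window, but they are uniform in $\mathcal D$.

**Lemma 2.** *Let $\pi$ be the posterior given $(\mathcal D,Y_t)$. Then:*

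*(i) ${\rm E}\varepsilon_\pi\le1/t$ and ${\rm E}\|\theta-\bar\theta\|^4\le48/t^2$;*

*(ii) $\bar{\rm E}\,{\rm tr}\,\Sigma^2=O(\varepsilon_n^2/p)$ and $\bar{\rm E}v_\pi=O(\varepsilon_np^{-1/4})$;*

*(iii) if $\pi^+$, with mean $\bar\theta^+$, is the posterior after adding new data $\mathcal D^+$, then*
$$\bar{\rm E}\|\bar\theta^+-\bar\theta\|^2=\bar{\rm E}(\varepsilon_\pi-\varepsilon_{\pi^+})\le\frac2{pw}\,I(\theta;\mathcal D^+\mid Y_{t_1}).$$

*Proof.* Let $V=Y_t/(t\sqrt p)$. Then $pt\|\theta-V\|^2$ is chi-square with $p$ degrees of freedom, and $\bar\theta-V$ is the posterior mean of $\theta-V$. This gives (i), as well as ${\rm E}\|\bar\theta-V\|^2\le1/t$.

Integrating the second identity in (5) gives $\bar{\rm E}\,{\rm tr}\,\Sigma^2\le1/(pwt_1)$. Next,
$$v_\pi\le{\rm sd}_\pi(\theta\cdot V)+\|\Sigma\|^{1/2}\|\xi-V\|.$$
Since $2\theta\cdot V=1+\|V\|^2-\|\theta-V\|^2$, we have ${\rm E}\,{\rm Var}_\pi(\theta\cdot V)\le1/(2pt^2)$. Since $\|\xi-\bar\theta\|^2\le\varepsilon_\pi$, we have ${\rm E}\|\xi-V\|^2\le4/t$. The Cauchy–Schwarz inequality completes (ii).

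Finally, by (5), $I(\theta;\mathcal D^+\mid\mathcal D,Y_t)$ has derivative $-\frac p2{\rm E}(\varepsilon_\pi-\varepsilon_{\pi^+})$. It is nonnegative and, by conditional independence, at most $I(\theta;\mathcal D^+\mid Y_t)$. This gives (iii). $\square$

The next lemma shows that a new observation is worth $D(\varepsilon_\pi)$.

**Lemma 3.** *Let $\pi$ be the posterior given $(\mathcal D,Y_t)$, and let $X_1,\dots,X_b$ be new observations, with $b=O(n)$. Then*
$$\bar{\rm E}\,I(\theta;X_1\mid\mathcal D,Y_t)\le D(\bar{\rm E}\varepsilon_\pi)+d_\eta+o(p/n),\tag{6}$$
$$\bar{\rm E}\,I(\theta;X^b\mid\mathcal D,Y_t)\ge b\,\{\bar{\rm E}D(\varepsilon_\pi)-d_\eta\}-O(b^2p/n^2)-o(p).\tag{7}$$
*Moreover, $I(\theta;X^b\mid Y_{t_1})=O(bp/n)$.*

*Proof.* The information in (6) equals $\operatorname{Ent}(f)$ minus the expected divergence from $\sigma$ of the predictive distribution. Let $\mu$ be the posterior law of $\theta\cdot\xi$. Projecting on $\xi$ and then smoothing, we see that this divergence is at least $\operatorname{Ent}(M_\mu f)\ge\operatorname{Ent}(M_\mu g)$. By Lemma 1, this is at least
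$$\operatorname{Ent}(Q_{\varepsilon_\pi}g)-J(g)(v_\pi+3\varepsilon_\pi/\sqrt p).$$
Now (3), Lemma 2 and Jensen's inequality give (6). Applied to the window $[t_1/2,t_1]$, (6) gives $I(\theta;X_1\mid Y_{t_1})=O(p/n)$. The last claim follows by subadditivity.

For (7), data processing allows us to assume that the new observations have angular density $g$. Write $X_i=W_i\xi+(1-W_i^2)^{1/2}S_i$, where $S_i$ is a unit vector orthogonal to $\xi$. By the chain rule,
$$I(\theta;X^b\mid\mathcal D,Y_t)=b\operatorname{Ent}(g)-{\rm E}H_1-{\rm E}H_2.$$
Here $H_1$ is the divergence of the predictive law of $(W_i)$ from its law under $\sigma^{\otimes b}$. The term $H_2$ is the conditional divergence of $(S_i)$, given $(W_i)$, from the uniform law on $(\mathcal S^{p-2})^b$.

By convexity, $H_1\le b\int\operatorname{Ent}(M_rg)\,d\mu(r)$. Lemma 1, Lemma 2 and (3) then give
$$b\operatorname{Ent}(g)-\bar{\rm E}H_1\ge b\{\bar{\rm E}D(\varepsilon_\pi)-d_\eta\}-o(p).$$

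It remains to bound $H_2$. The logarithmic Sobolev inequality [2, Ch. 5] states that the divergence of a density $q$ on $(\mathcal S^{p-2})^b$ is at most $\{2(p-3)\}^{-1}\int\|\nabla q\|^2/q$. Let $\langle\cdot\rangle$ denote the posterior expectation after the $b$ new observations. We obtain
$${\rm E}H_2\le\frac1{2(p-3)}\sum_{i=1}^b{\rm E}\|\langle z_i\rangle\|^2,\qquad z_i=\varphi(X_i\cdot\theta)(1-W_i^2)^{1/2}\,\Pi_i\theta,$$
where $\varphi=g'/g$ and $\Pi_i$ projects on $\{\xi,S_i\}^\perp$. The vector $z_i$ is the gradient of $\log g(X_i\cdot\theta)$ with respect to $S_i$, so $\|z_i\|\le\|\nabla\log g\|(X_i)$.

Hamilton's inequality [13] states that $\tau\|\nabla\log e^{\tau\Delta}f\|^2\le\log(\|f\|_\infty/e^{\tau\Delta}f)$. In our case,
$$\|\nabla\log g\|^2\le\frac{2p}{\eta\varepsilon_n}\log\frac{\|f\|_\infty}g.\tag{8}$$
By (A), we can choose $\ell_n=o(p)$ with $\ell_n/\log(n\|f\|_\infty/\varepsilon_n)\to\infty$. Call $u$ *good* if $|u|\le1/2$ and $g(u)\ge e^{-\ell_n}$. Split each $z_i$ according to whether $X_i\cdot\theta$ is good.

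By Jensen's inequality and (8), the bad parts contribute to ${\rm E}H_2$ at most
$$O(n/\varepsilon_n)\,\big\{\|f\|_\infty e^{-p/8}+e^{-\ell_n}(\ell_n+\log\|f\|_\infty)\big\}=o(1).$$

For the good parts, let $\alpha_i$ equal $\varphi(X_i\cdot\theta)$ if $X_i\cdot\theta$ is good, and zero otherwise. Let $\Pi$ project on $\xi^\perp$, and note that $\Pi\bar\theta=0$. The posterior mean of the good part of $z_i$ has squared norm at most
$$\|\langle\alpha_i\Pi\theta\rangle\|^2\le\langle\alpha_i^2\rangle\,\Gamma,\qquad\Gamma=\|\Sigma^+\|+\|\bar\theta^+-\bar\theta\|^2,$$
where $+$ refers to the updated posterior. Lemma 2 and the bound on $I(\theta;X^b\mid Y_{t_1})$ give
$$\bar{\rm E}\Gamma=O(b\varepsilon_n/n)+o(\varepsilon_n),\qquad\bar{\rm E}\Gamma^2=O(\varepsilon_n^2).$$

The $\alpha_i^2$ are i.i.d. By (3), their mean is $O(p^2/(n\varepsilon_n))$. By (8), they are bounded by $o(p^2/\varepsilon_n)$. So $G=\sum_i\alpha_i^2$ has mean $O(bp^2/(n\varepsilon_n))$ and standard deviation $o(p^2/\varepsilon_n)$. The good parts therefore contribute at most
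$$\frac{\bar{\rm E}[\Gamma\langle G\rangle]}{p-3}\le\frac{\bar{\rm E}\Gamma\cdot{\rm E}G+(\bar{\rm E}\Gamma^2)^{1/2}\,{\rm sd}(G)}{p-3}=O(b^2p/n^2)+o(p).$$
This proves (7). $\square$

The function $K$ enters through the equatorial observations. Given $A^k=(A_1,\dots,A_k)$, the vector $\theta$ is uniform on the unit sphere of a subspace of dimension $p-k$.

**Lemma 4.** *Let $0\le k_0\le k\le p-3$, let $I(\theta;\mathcal D)<\infty$, and let $\pi$ be the posterior given $(\mathcal D,A^{k_0})$. Then*
$$I(\theta;\mathcal D\mid A^k)-I(\theta;\mathcal D\mid A^{k+1})\ge{\rm E}K(\varepsilon_\pi)-\frac3{p-k-2}.$$

*Proof.* For a distribution $\pi$ of $\theta$, let $\kappa(\pi)$ be the divergence from $\sigma$ of the induced law of an equatorial observation $A$. By the chain rule, the left-hand side equals
$$I(A_{k+1};\mathcal D\mid A^k)={\rm E}\kappa(\pi_k)-{\rm E}\kappa(\pi_k^0),$$
where $\pi_k$ and $\pi_k^0$ are the posteriors given $(\mathcal D,A^k)$ and given $A^k$. By convexity, ${\rm E}\kappa(\pi_k)\ge{\rm E}\kappa(\pi)$.

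Under $\pi$, we have ${\rm E}(A\cdot\xi)^2\le\varepsilon_\pi/(p-1)$. Under $\sigma$, the density of $y=x\cdot\xi$ is at most $\{(p-1)/(2\pi)\}^{1/2}e^{-(p-3)y^2/2}$. Apply the Donsker–Varadhan inequality to the function $-ay^2/2$, with $a=(p-1)/\varepsilon_\pi-(p-3)$. This gives
$$\kappa(\pi)\ge-\frac{a\varepsilon_\pi}{2(p-1)}-\frac12\log\varepsilon_\pi\ge K(\varepsilon_\pi)-\frac1{p-1}.$$

Let $d=p-k$, and let $T$ be the squared norm of the projection of $A$ on the subspace carrying $\pi_k^0$. For $k\ge1$, $T$ is ${\rm Beta}(\frac{d-1}2,\frac k2)$ under $\pi_k^0$ and ${\rm Beta}(\frac d2,\frac k2)$ under $\sigma$. By invariance, the likelihood ratio of $A$ is proportional to $T^{-1/2}$. Bounding the divergence by the logarithm of the second moment of this ratio,
$$\kappa(\pi_k^0)\le\log({\rm E}_\sigma T^{-1}\,{\rm E}_\sigma T)\le\log\frac d{d-2}\le\frac2{d-2}.$$
For $k=0$, $\kappa(\pi_k^0)=0$. $\square$

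Put $\Psi_\nu^t(\varepsilon)=\Psi_\nu(\varepsilon)+pt\varepsilon/2$ and $\psi_\nu(t)=\min\Psi_\nu^t$.

**Proposition 1.** *Let $m\asymp n$ be integers, let $\delta>0$, and use the window $[\delta/\varepsilon_n,2\delta/\varepsilon_n]$. Let $\pi$ be the posterior given $(X^m,Y_t)$. Then*
$$\bar{\rm E}\,I(\theta;X^m,Y_t)=\bar{\rm E}\psi_m(t)+o(p)\qquad\text{and}\qquad\Psi_m^t(\varepsilon_\pi)-\psi_m(t)=o_{\rm P}(p).$$

*Proof.* We work with a real $\nu\asymp n$, and let $x$ minimize $\Psi_\nu^t$. The inequality $\Psi_\nu^t(x)\le\Psi_\nu^t(\varepsilon_n)$ gives $tx-\log(x/\varepsilon_n)\le O(1)$, so $x\asymp\varepsilon_n$. Also, $\psi_\nu(t)=o(p^2)$ by (A). Put $\rho_\eta=\limsup_n\nu d_\eta/p$, which tends to zero with $\eta$.

*Step 1: upper bound.* Fix $t$ in the window. Let $a$ be the left derivative of $D$ at $x$, so that $a\le D(x)/x=O(p/(n\varepsilon_n))$. Let $u$ be uniform on $[0,\omega/\varepsilon_n]$, with $\omega>0$ fixed. Put
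$$s_j=t+u+2a(\lfloor\nu\rfloor-j)/p,\qquad j=0,\dots,\lfloor\nu\rfloor .$$
Let $e_j(s)$ be the expected value of $\varepsilon_\pi$ for the data $(X^j,Y_s)$. It is nonincreasing in $s$ and at most $1/s$.

We pass from $(X^j,Y_{s_j})$ to $(X^j,Y_{s_{j+1}})$, and then to $(X^{j+1},Y_{s_{j+1}})$. By (5), (6) and the tangent inequality for $D$ at $x$, the information increases, on average over $u$, by at most
$$D(x)-ax+a\,{\rm E}_u\{e_j(s_{j+1})-e_j(s_j)\}+d_\eta+o(p/n).$$
The shift $s_j-s_{j+1}$ is $O(1/(n\varepsilon_n))$, so the average in this display is $O(\varepsilon_n/n)$. Its contribution is therefore $o(p/n)$.

At the starting point, the Gaussian capacity bound gives
$$I(\theta;Y_{s_0})\le\tfrac p2\log(1+s_0)\le pK(x)+\tfrac p2s_0x .$$
Summing over $j$, the terms $\lfloor\nu\rfloor ax$ cancel, and
$$I(\theta;X^{\lfloor\nu\rfloor},Y_t)\le\psi_\nu(t)+p\omega x/(2\varepsilon_n)+\nu d_\eta+o(p).$$
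Since $\omega$ and $\eta$ are arbitrary, we conclude that, uniformly over the window,
$$I(\theta;X^{\lfloor\nu\rfloor},Y_t)\le\psi_\nu(t)+o(p).\tag{9}$$

*Step 2: one cavity step.* We let sample size, perturbation and dimension grow together. For $s\in(0,1]$, define
$$\mathcal I(s)=\bar{\rm E}\,I\big(\theta;X^{\lfloor s\nu\rfloor},Y_{st}\mid A^{p-\lfloor sp\rfloor}\big).$$
Fix $0<\beta\le s<s+h\le1$. In this step, $\pi$ is the posterior given $X^{\lfloor s\nu\rfloor}$, $Y_{st}$ and $A^{p-\lfloor(s+h)p\rfloor}$. We go from $\mathcal I(s)$ to $\mathcal I(s+h)$ in three moves.

- We remove at least $hp-1$ equatorial observations. By Lemma 4, the gain is at least $(hp-1)\bar{\rm E}K(\varepsilon_\pi)-O(1)$.
- We add $h\nu+O(1)$ observations. By (7), the gain is at least $h\nu\{\bar{\rm E}D(\varepsilon_\pi)-d_\eta\}-O(h^2p)-o(p)$.
- We increase $st$ to $(s+h)t$. By (5), the gain is at least $\frac{hp}2\bar{\rm E}[t\varepsilon_{\pi^+}]$. Here $\pi^+$ also incorporates the added observations and an independent copy of $Y_{2h\delta/\varepsilon_n}$. Given $Y_{s\delta/\varepsilon_n}$, these data carry information $O(hp)$, by Lemma 3 and (5). By Lemma 2(iii), the gain is thus at least $\frac{hp}2\bar{\rm E}[t\varepsilon_\pi]-O(h^2p)$.

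Let $\mathcal E=\min\{1,(\Psi_\nu^t(\varepsilon_\pi)-\psi_\nu(t))/p\}$, which is nonnegative. The main terms add up to at least $(h-1/p)\,\bar{\rm E}\Psi_\nu^t(\varepsilon_\pi)$. Since $\psi_\nu(t)=o(p^2)$, we obtain
$$\mathcal I(s+h)-\mathcal I(s)\ge h\{\bar{\rm E}\psi_\nu(t)+p\,\bar{\rm E}\mathcal E-p\rho_\eta\}-Ch^2p-o(p).\tag{10}$$
The constant $C$ depends on $\beta$ and $\eta$, but not on $s$ or $h$. It is uniform when $\delta$ and $\nu/n$ vary in compact subsets of $(0,\infty)$.

*Step 3: the starting point.* Let $d=\lfloor\beta p\rfloor$. Let $i(y)$ be the information that $\sqrt y\,\vartheta+\mathcal N(0,I_d)$ carries on a uniform vector $\vartheta\in\mathcal S^{d-1}$. This is a concave nondecreasing function of $y$, and $\mathcal I(\beta)\ge\bar{\rm E}\,i(td)$.

Write a standard normal vector of $\mathbb R^d$ as $R\vartheta$, and observe $V=\sqrt tR\vartheta+\mathcal N(0,I_d)$. Since ${\rm Var}\,R\le1$ and ${\rm E}R^2=d$,
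$$\tfrac d2\log(1+t)=I(R\vartheta;V)\le I(R;V\mid\vartheta)+I(\vartheta;V\mid R)\le\tfrac12\log(1+t)+i(td).$$
On the other hand, $\psi_\nu(t)\le\Psi_\nu^t(1/(1+t))=\frac p2\log(1+t)+O(p)$. With (A), this yields
$$\mathcal I(\beta)\ge\beta\,\bar{\rm E}\psi_\nu(t)-C'\beta p-o(p),$$
where $C'$ does not depend on $\beta$.

Now sum (10) over a partition of $[\beta,s]$. Let $n\to\infty$, then let the mesh, $\eta$ and $\beta$ tend to zero, in this order. We get
$$\mathcal I(s)\ge s\,\bar{\rm E}\psi_\nu(t)-o(p)\qquad\text{for each }s\in(0,1].\tag{11}$$
With $s=1$ and $\nu=m$, (9) and (11) prove the first claim.

*Step 4: concentration.* Take $h\in(0,1/2)$ and $s=1-h$. Apply the above with $\nu=m/s$, and with $\delta/s$ in place of $\delta$. The posterior of Step 2 is then exactly the one in the proposition. By (9) and (11), the left-hand side of (10) is at most $h\bar{\rm E}\psi_\nu+o(p)$. Hence $\limsup_n\bar{\rm E}\mathcal E\le\rho_\eta+Ch$.

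Finally, $\Psi_m^t\le\Psi_{m/s}^{t/s}$ and $\psi_{m/s}(t/s)\le\psi_m(t)+O(hp)$. Letting $h\to0$ and then $\eta\to0$ proves the second claim. $\square$

**Lemma 5.** *Let (C) also hold, and let $\zeta>0$. There are $\gamma_0,\delta_0>0$ such that, in Proposition 1, ${\rm P}[|\varepsilon_\pi/\varepsilon_n-1|>\zeta]\to0$ whenever $|m/n-1|\le\gamma_0$ and $\delta\le\delta_0$.*

*Proof.* We may assume that $\zeta<1$. Put $\nu_\pm=(1\pm2\gamma_0)n$. By (C), we can choose $\gamma_0$ so that eventually $|\varepsilon_n(\nu_\pm)/\varepsilon_n-1|\le\zeta/2$. For any $\nu$, we have $\Psi_m=(m/\nu)\Psi_\nu+(1-m/\nu)pK$. Therefore, for either sign,
$$\Psi_m(\varepsilon)-\min\Psi_m\ge(1-m/\nu_\pm)\,p\,\{K(\varepsilon)-K(\varepsilon_n(\nu_\pm))\}.$$
Use $\nu_+$ if $\varepsilon<(1-\zeta)\varepsilon_n$, and $\nu_-$ if $\varepsilon>(1+\zeta)\varepsilon_n$. Since $K(y\varepsilon)-K(\varepsilon)\ge K(y)$ for $y,\varepsilon\in(0,1]$, the right-hand side is then at least $cp$, for some $c>0$.

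Now $\Psi_m^t\ge\Psi_m$ and $\psi_m(t)\le\min\Psi_m+2\delta p$. The result follows from Proposition 1, with $\delta_0=c/4$. $\square$

*Proof of Theorem 1.* Let $\pi$ be the posterior given $(X^n,Y_t)$, with $\delta$ small. The estimator lies in the span of $\xi$ and of a unit vector $w\perp\xi$, so
$$(\hat\theta_n\cdot\theta)^2\le(\xi\cdot\theta)^2+(w\cdot\theta)^2.$$
By Lemma 2(ii), the first term is $1-\varepsilon_\pi+o_{\rm P}(\varepsilon_n)$. The second has posterior mean at most $\|\Sigma\|=o_{\rm P}(\varepsilon_n)$. Thus $L(\hat\theta_n,\theta)\ge\varepsilon_\pi-o_{\rm P}(\varepsilon_n)$, and Lemma 5 concludes. $\square$

*Proof of Theorem 3.* Let $\tilde\theta$ be an estimator based on $X^m$ with expected loss $O(\varepsilon_n)$. Revealing the sign $s$ of $\tilde\theta\cdot\theta$ costs at most $\log2$, and $\|\theta-s\tilde\theta\|^2\le2L(\tilde\theta,\theta)$. By (5), for $t\le2\delta/\varepsilon_n$,
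$$I(\theta;Y_t\mid X^m)\le\log2+pt\,{\rm E}L(\tilde\theta,\theta)\le\log2+C\delta p,\tag{12}$$
where $C$ does not depend on $\delta$. Also, $0\le\psi_n(t)-\Psi_n(\varepsilon_n)\le\delta p$. Apply Proposition 1 with $m=n$, and let $\delta\to0$. $\square$

*Proof of Theorems 2 and 4.* By equivariance, we may take $\theta$ uniform. Fix $\zeta>0$. We first show that, for $\gamma$ small and any $\lambda>0$, the list contains a candidate with loss at most $(1+\zeta)\varepsilon_n$, with probability tending to one.

Let $\theta^1,\dots,\theta^N$ be independent draws from the posterior $\pi$ of Proposition 1. Given the data, $\|\theta^j-\bar\theta\|^2$ has mean $\varepsilon_\pi$ and standard deviation at most $2v_\pi$. The inner product of two distinct centred draws has second moment ${\rm tr}\,\Sigma^2$. The same holds when one of the draws is $\theta$ itself. By Lemma 2,
$$\Big\|\theta-\frac1N\sum_{j}\theta^j\Big\|^2=\Big(1+\frac1N\Big)\varepsilon_\pi+o_{\rm P}(\varepsilon_n).$$
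The left-hand side bounds the loss of the normalized sum. Let $\mathcal G$ be the event that this loss is at most $(1+\zeta)\varepsilon_n$. By Lemma 5, ${\rm P}(\mathcal G)\to1$ for all small enough $\gamma$ and $\delta$.

Let $\pi_0$ be the posterior given $X^m$ when $f$ is known, and let $\pi_\Lambda$ be the posterior used by the estimator. The chain rule and the resolvability bound [5] give, for each $\eta>0$,
$${\rm E}\,{\rm KL}(\pi_0\|\pi_\Lambda)\le-\log\Lambda_n\{g:{\rm KL}(f\|g)\le\eta p/n\}+\eta p .$$
By (E), the left-hand side is $o(p)$.

Let ${\rm Q}$ be the law under which $(\theta,X^m)$ is unchanged but the $\theta^j$ are drawn from $\pi_\Lambda$. Let $H$ be the conditional divergence of ${\rm P}$ from ${\rm Q}$, given $(\theta,X^m)$. Extend ${\rm Q}$ by drawing $(t,Y_t)$ from its conditional law given $X^m$. The chain rule and (12) then give
$${\rm E}H\le(N+1)\,\bar{\rm E}\,I(\theta;Y_t\mid X^m)+N\,{\rm E}\,{\rm KL}(\pi_0\|\pi_\Lambda)\le(N+1)C\delta p+o(p).$$
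By data processing,
$$H\ge{\rm P}(\mathcal G\mid\theta,X^m)\log\frac1{{\rm Q}(\mathcal G\mid\theta,X^m)}-\log2 .$$
Hence ${\rm Q}(\mathcal G\mid\theta,X^m)\ge e^{-\lambda p/2}$ for large $n$, except on an event of probability at most $2{\rm P}(\mathcal G^c)+5{\rm E}H/(\lambda p)$. Outside that event, one of the $\lceil e^{\lambda p}\rceil$ tuples belongs to $\mathcal G$, with probability tending to one. The estimator does not involve $\delta$, so we may let $\delta\to0$. This proves the claim on the list.

We turn to the selection. By equivariance, $\tilde\theta_n=\pm\cos b\;\theta+\sin b\;w$, where $w$ is uniform on the equator of $\theta$ and, given $\theta$, independent of $b$ and of the list. By (D), $\tan b=O_{\rm P}(\sqrt{\varepsilon_n})$. Let $a(u)\in[0,\pi/2]$ be the angle between the axes of $u$ and $\theta$. By concentration on the sphere and a union bound, with probability tending to one,
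$$|u\cdot w|\le2\sqrt\lambda\,\sin a(u)\quad\text{for all candidates }u.$$
Let $\hat a$ and $a_*$ be the angles of the selected candidate and of the best one. The selection rule gives
$$\cos a_*-\cos\hat a\le2\sqrt\lambda\,\tan b\,(\sin\hat a+\sin a_*).$$
Multiplying by $\cos a_*+\cos\hat a\le2$, we get
$$\sin\hat a\le\sin a_*+4\sqrt\lambda\,\tan b .$$
Letting $\lambda\to0$ proves Theorem 4.

For Theorem 2, take $\Lambda_n$ to be the point mass at $f_n$, and let $\zeta,\gamma,\lambda$ tend to zero slowly by a diagonal argument. The matching lower bound is Theorem 1. $\square$

## Appendix B. Technical proofs for Section 3

*Proof of Corollary 1.* Under $\sigma$, the density of $\sqrt p\,x\cdot\theta$ converges to the standard normal density, and it is bounded by $e^{3/2}$ times the latter. For $\varepsilon>0$, $Q_\varepsilon f_n(z/\sqrt p)$ is, up to a normalizing factor tending to one, the expectation of $f$ at
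$$rz+(1-r^2)^{1/2}(p-z^2)^{1/2}S.$$
Here $r\sim\mu_\varepsilon$, and $S$ is a coordinate of an independent uniform vector on $\mathcal S^{p-2}$. This variable converges in total variation to $\mathcal N(\sqrt{1-\varepsilon}\,z,\varepsilon)$. Its exponential moments are bounded by functions of the form $Ce^{C|z|}$. Dominated convergence gives $D_n\to D_\infty$ pointwise. The convergence is uniform on $[0,1]$, because these functions are monotone and $D_\infty$ is continuous.

Uniqueness of the minimizer then gives $\varepsilon_n\to\varepsilon(\alpha)$, together with (A)–(C). The sets of minimizers for distinct values of $\alpha$ are ordered, so only countably many of them contain more than one point. Theorems 1 and 3 apply, the latter because $\varepsilon_n$ is bounded away from zero.

For attainability, let $\Lambda_n$ be induced by a fixed prior charging every positive step function with finitely many rational steps and rational values. After normalization, these functions approximate every profile in Kullback–Leibler divergence, so (E) holds. The bound (12) holds with any estimator. The list therefore contains a good candidate, exactly as in the proof of Theorem 4.

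Only the selection step has to be changed. Uniformly over unit vectors $u$, the variable $h_k(\sqrt p\,X_1\cdot u)$ has mean $c_k(u\cdot\theta)^k+o(1)$ and bounded variance. Estimate this mean from the held-out observations by a median of means with a number of groups of order $\lambda p$. With probability tending to one, the errors are $O(\sqrt\lambda)$ for all $k\le N$ and all candidates [19]. Select the candidate that maximizes the sum of the squared estimates over $1\le k\le N$.

If $f$ is not constant and $\gamma$ is small, then $\sum_{k=1}^Nc_k^2r^{2k}$ is strictly increasing in $r^2$. The excess loss of the selected candidate thus vanishes with $\lambda$. If $f$ is constant, then $\varepsilon(\alpha)=1$ and there is nothing to prove. This gives (ii). A diagonal argument, with a uniformly random rotation to ensure equivariance, completes (i).

For (iii), the sample mean has component $(c_1+o_{\rm P}(1))/\sqrt p$ along $\theta$. Its orthogonal part has squared norm $(1+o_{\rm P}(1))/n$. This gives the stated limit. For $\varepsilon\in(0,1)$, the Cauchy–Schwarz inequality gives
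$$2D_\infty'(\varepsilon)=\frac1{1-\varepsilon}\int\frac{(f_\varepsilon')^2}{f_\varepsilon}\,d\Phi\ge\frac1{1-\varepsilon}\Big(\int f_\varepsilon'\,d\Phi\Big)^2=c_1^2 .$$
Equality holds only if $f_\varepsilon$, and hence $f$, is exponential. As $c_1\ne0$, the minimizer is interior, and it satisfies $1/\varepsilon(\alpha)=1+2\alpha D_\infty'(\varepsilon(\alpha))$. The result follows. $\square$

*Proof of Corollaries 2 and 3.* Suppose that $D_n(x_n)\sim cx_n^\beta$ for every sequence $x_n\to0$, and let $\nu\asymp n$. Comparison with $\varepsilon=p/\nu$ shows that $D_n(\varepsilon_n(\nu))\to0$. Since $D_\infty>0$ on $(0,1]$, it follows that $\varepsilon_n(\nu)\to0$. Substituting $\varepsilon=y(p/\nu)^{1/\beta}$ in $\Psi_\nu$ then gives
$$\varepsilon_n(\nu)\sim\big(p/(2\beta c\nu)\big)^{1/\beta},$$
and (A)–(C) follow. It remains to find $c$ and $\beta$, and to check (D) and (E).

In Corollary 2, dominated convergence gives $J(f_n)\to J_\infty$. By concavity, for any fixed $\varepsilon_0>0$ and large $n$,
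$$D_n(\varepsilon_0)/\varepsilon_0\le D_n(x_n)/x_n\le J(f_n)/2 .$$
Lower semicontinuity of Fisher information gives $\liminf_{\varepsilon_0\to0}D_\infty(\varepsilon_0)/\varepsilon_0\ge J_\infty/2$. So $\beta=1$ and $c=J_\infty/2$. With $\mu={\rm E}[X_1\cdot\theta]\sim c_1/\sqrt p$, the spherical mean of $b$ observations has expected loss at most ${\rm E}\|\bar X/\mu-\theta\|^2\le1/(b\mu^2)$. This gives (D).

For (E), put $R=2\sqrt{\log n}$ and $h=(p/n)^{1/2}(n\log n/p^3)^{1/4}$. For an integer $k\ge1$, consider the step functions of mesh $h$ that vanish at zero, take values in $h\mathbb Z$, have jumps at most $(k+1)h$, and are constant on each side of $[-R,R]$. There are $\exp\{O(R/h)\}=e^{o(p)}$ of them. Give their exponentials equal prior masses, with total $2^{-k}$.

If $\log f$ is $k$-Lipschitz, one of these step functions differs from $\log f-\log f(0)$ by a function $q$ that is $O(h)$ on $[-R,R]$ and $O(|z|)$ elsewhere. The corresponding divergence is at most
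$${\rm E}[e^{-q}-1+q]=O(h^2+1/n)=o(p/n).$$

In Corollary 3, $D_n(\varepsilon)=-2\int P\log P\,d\sigma$, where $P=Q_\varepsilon\mathbb 1_{(0,1]}$. With $r$ and $S$ as above,
$$P(y)={\rm P}\big[ry+(1-r^2)^{1/2}(1-y^2)^{1/2}S>0\big].$$
Put $y=z\sqrt{\varepsilon/p}$ and let $\varepsilon=x_n\to0$. The proof of Lemma 1 shows that $(1-r^2)/\varepsilon\to1$ in $L^2$. Hence $P(y)\to\Phi(z)$. The measure $\sigma$ becomes $(1+o(1))\sqrt{\varepsilon/(2\pi)}\,dz$, and its density in $z$ is bounded by a constant times $\sqrt\varepsilon$.

For $z<0$, Markov's inequality gives
$$P(y)\le Cz^{-4}+{\rm P}[r<1/2]\le Cz^{-4}+C\varepsilon^2/p .$$
Moreover, $P(-y)=1-P(y)$ and $-P\log P\le C\min(P,1-P)^{3/4}$. The term $\varepsilon^2/p$ thus contributes $o(\sqrt\varepsilon)$, and dominated convergence gives $D_n(\varepsilon)\sim c_*\sqrt\varepsilon$.

Finally, a sample from the hemisphere is a uniform sample in which each point is multiplied by its label ${\rm sign}(x\cdot\theta)$. By [3], with probability at least $1-e^{-y}$, every direction consistent with $b$ such examples makes an angle at most $C(p+y)/b$ with $\theta$. The maximum-margin direction therefore satisfies (D). $\square$

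*Proof of Theorem 5.* The function $D_n$ is an average of concave functions, and (3) holds with $J(g)$ replaced by its average over the mark. The angular density is used only in Lemma 3 and in the resolvability bound.

The marks of new observations are independent of $\theta$ and of all earlier data. In Lemma 3, we may therefore condition on them when applying Lemma 1, the logarithmic Sobolev inequality and (8). The bound of Lemma 1 is linear in $J(g)$, so it can be averaged over the marks. The $\alpha_i^2$ remain i.i.d., with the same bounds. The resolvability bound holds with the averaged divergence, because the law of the marks cancels. All other steps are unchanged. $\square$
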